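\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\mv}{\mathcal{MV}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\vp}{\varphi}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Conv}{Conv}

\numberwithin{equation}{subsection}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bfseries}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bfseries}}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
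\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}

\theoremstyle{definition}
\newtheorem*{question}{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{irem}{Remark}

\begin{document}

\title{\Large\bfseries A reflection lemma for Mirkovi\'c-Vilonen polytopes \\
and the polytopal estimate for Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kato, Naito, and Sagaki that bounds a
dilate of a Mirkovi\'c-Vilonen polytope in a Demazure crystal by a Minkowski sum
of extremal Mirkovi\'c-Vilonen polytopes. The proof rests on one lemma about
simple reflections, obtained by moving a Mirkovi\'c-Vilonen cycle with a minimal
parabolic subgroup. It also yields their estimate for arbitrary tensor products.
\end{abstract}

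\section{Introduction.}
\label{sec:intro}

The purpose of this paper is to simplify the proof of the main theorem of Kato,
Naito, and Sagaki \cite{KNS1}, an upper bound for the Mirkovi\'c-Vilonen (MV for
short) polytopes that belong to a Demazure crystal.

We use the conventions of \cite{KNS1}; details are given in \S\ref{sec:MV}. Fix a
complex connected semisimple group $G$, with Lie algebra $\Fg$ and Weyl group
$W$. To a dominant coweight $\lambda$ one attaches a finite set $\mv(\lambda)$ of
MV polytopes. By work of Kamnitzer \cite{Kam1}, \cite{Kam2}, this set is a model
for the crystal basis $\CB(\lambda)$ of highest weight $\lambda$ for the Langlands
dual Lie algebra $\Fg^{\vee}$. Each $x \in W$ thus determines a Demazure crystal
$\mv_{x}(\lambda) \subset \mv(\lambda)$ and an extremal MV polytope
$P_{x \cdot \lambda}$, the unique element of weight $x \cdot \lambda$. The starting
point of \cite{KNS1} was a question of Naito and Sagaki \cite[\S4.6]{NS}.

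\begin{question}
Does $P \in \mv_{x}(\lambda)$ imply $P \subset P_{x \cdot \lambda}$\,?
\end{question}

The answer is yes, and \cite{KNS1} proves the finer statement below. Here
$W^{\lambda}_{\min}$ is the set of shortest representatives for the cosets of the
stabilizer of $\lambda$, and
$G_{N}:\mv(N\lambda) \hookrightarrow \mv(\lambda)^{\otimes N}$ is the embedding of
crystals with $G_{N}(P_{N\lambda})=P_{\lambda}^{\otimes N}$.

\begin{ithm}[$=$ Theorem~\ref{thm:main} with Propositions~\ref{prop:dilate}
and~\ref{prop:factor}] \label{ithm1}
Let $\lambda$ be a dominant coweight, $x \in W^{\lambda}_{\min}$, and
$P \in \mv_{x}(\lambda)$. The dilate $N \cdot P=\{Nv \mid v \in P\}$ belongs to
$\mv(N\lambda)$ for every $N \ge 1$, and for some $N$ we have
\begin{equation*}
G_{N}(N \cdot P)=P_{x_{1} \cdot \lambda} \otimes \cdots \otimes P_{x_{N} \cdot \lambda}
\quad \text{with } x_{1},\dots,x_{N} \in W^{\lambda}_{\min}.
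\end{equation*}
For every factorization of this form, $x_{k} \le x$ for all $k$, and
\begin{equation*}
N \cdot P \subset P_{x_{1} \cdot \lambda}+\cdots+P_{x_{N} \cdot \lambda},
\end{equation*}
the right-hand side being a Minkowski sum.
\end{ithm}

\begin{irem}
This is \cite[Theorem~3.3.1 and Proposition~3.2.1]{KNS1}, and it contains
\cite[Theorem~1]{KNS1}. As explained in \cite[Remark~3.2.2]{KNS1}, the vectors
$x_{k} \cdot \lambda$ are the successive directions of the Lakshmibai-Seshadri path
attached to $P$.
\end{irem}

As in \cite{KNS1}, the inclusion is a special case of an estimate for tensor
products.

\begin{ithm}[$=$ Theorem~\ref{thm:tensor}] \label{ithm2}
Let $\iota:\mv(\lambda) \hookrightarrow
\mv(\lambda_{1}) \otimes \cdots \otimes \mv(\lambda_{r})$ be an isomorphism of
crystals onto a connected component. If
$\iota(P)=P_{1} \otimes \cdots \otimes P_{r}$, then
$P \subset P_{1}+\cdots+P_{r}$.
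\end{ithm}

Theorem~\ref{ithm2} is also due to Kato, Naito, and Sagaki. In \cite{KNS1} they
treat two factors, the left one extremal. That proof uses twisted products of MV
cycles, the Braverman-Gaitsgory description of tensor products \cite{BrGa}, and
explicit formulas for the vertices of extremal polytopes.

Their later paper \cite{KNS2} removes the extremality assumption, and gives the
shortest earlier route to Theorem~\ref{ithm1} that we know. It applies the tensor
product rule after two preparations. The first is Ehrig's formula \cite{E} for the
vertices of an MV polytope. It is deduced there from Kamnitzer's theorem on string
data \cite[Theorem~6.6]{Kam2}, which in turn relies on the transition maps of
Berenstein and Zelevinsky \cite{BeZe}. The second is an inequality between the
vertices. It is proved either by comparing two crystal structures and invoking a
result of Baumann and Gaussent \cite{BaGa}, or by a separate geometric argument.

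We replace both preparations by Lemma~\ref{lem:refl}, which concerns a single
simple reflection $s_{j}$. Its proof uses the fact that an MV cycle is stable
under the Borel subgroup, and the density of the big cell in a minimal parabolic
subgroup of $G$. Theorem~\ref{ithm2} then takes one chain of inequalities. The
lemma is summarized by the identity
\begin{equation*}
f_{j}^{\max}P=\Conv(P \cup s_{j}P),
\end{equation*}
where $f_{j}^{\max}P$ is the lowest element of the $j$-string through $P$. This
identity answers the Question directly. We need no convolution, string
parametrization, comparison of crystal structures, or dimension formula. Apart
from standard facts on crystals and on the affine Grassmannian, we quote only the
results that set up $\mv(\lambda)$ as a crystal
(Theorems~\ref{thm:cycle} and~\ref{thm:crystal}) and Kashiwara's similarity
theorem (Theorem~\ref{thm:sim}). All three are already used in \cite{KNS1}.

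Several ideas are borrowed. The reduction of Theorem~\ref{ithm1} to
Theorem~\ref{ithm2} is that of \cite{KNS1}, and combining $f_{j}^{\max}$ with the
tensor product rule is the idea of \cite{KNS2}. Part (1) of Lemma~\ref{lem:refl}
is an inequality of the kind proved in \cite[\S3.2 and Appendix]{KNS2}, and part
(2) can be read off from Ehrig's formula. Moving cycles by rank one subgroups is
a familiar device; see \cite{BrGa}, \cite{BaGa}, and, for extremal cycles,
\cite[\S2.5]{KNS1}. Describing crystal operators by reflections and convex hulls
goes back to a conjecture of Anderson and Mirkovi\'c; see \cite[\S5]{Kam2}. Our
contribution is the short common proof of the two parts of the lemma, and the
observation that they suffice.

The contents of the sections are as follows. In \S\ref{sec:MV}, after fixing
notation, we prove the reflection lemma and apply it to extremal MV polytopes. In
\S\ref{sec:multi}, we discuss dilations and derive Theorem~\ref{ithm1} from
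Theorem~\ref{ithm2}. In \S\ref{sec:tensor}, which depends only on
\S\S\ref{subsec:notation}--\ref{subsec:refl}, we prove Theorem~\ref{ithm2}.

\section{MV polytopes and simple reflections.}
\label{sec:MV}

\subsection{Notation.}
\label{subsec:notation}

Choose a maximal torus and a Borel subgroup $T \subset B \subset G$, and write $U$
for the unipotent radical of $B$. The roots of $B$ are taken to be negative. The
simple roots, coroots, and reflections are $\alpha_{j}$, $h_{j}$, and $s_{j}$ for
$j \in I$. On $W$ we have the length function $\ell$ and the Bruhat order $\le$,
and $\dot{w} \in G$ denotes a lift of $w \in W$. Let $X_{*}(T)$ be the coweight
lattice, $\Fh_{\BR}:=\BR \otimes_{\BZ} X_{*}(T)$, and $\Fh_{\BR}^{*}$ the dual
space. For coweights, $\gamma \ge \nu$ means
$\gamma-\nu \in \sum_{j} \BZ_{\ge 0}h_{j}$.

Let $H_{j}:=B \cup B\dot{s}_{j}B$ be the minimal parabolic subgroup for $j \in I$,
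and $U_{\alpha_{j}}$ the root subgroup for $\alpha_{j}$. The big cell
$U_{\alpha_{j}}B$ is dense in the connected group $H_{j}$. Since $s_{j}w<w$ is
equivalent to $w^{-1} \cdot \alpha_{j}<0$, we have
\begin{equation} \label{eq:root}
U_{\alpha_{j}} \subset \dot{w}U\dot{w}^{-1} \qquad \text{if } s_{j}w<w.
\end{equation}
For the same reason, if $D \subset \Fh_{\BR}^{*}$ is the closed dominant chamber,
then
\begin{equation} \label{eq:half}
\bigl\{\xi \in \Fh_{\BR}^{*} \mid \pair{h_{j}}{\xi} \le 0\bigr\}
=\bigcup_{w \,:\, s_{j}w<w} wD.
\end{equation}

We describe a convex polytope $P \subset \Fh_{\BR}$ by its support function
\begin{equation*}
M_{P}(\xi):=\min_{v \in P}\pair{v}{\xi}, \qquad \xi \in \Fh_{\BR}^{*}.
\end{equation*}
Recall that $P \subset P'$ if and only if $M_{P} \ge M_{P'}$, and that
$M_{P+P'}=M_{P}+M_{P'}$.

\subsection{MV cycles and their polytopes.}
\label{subsec:cycle}

Let $\Gr:=G(\BC((t)))/G(\BC[[t]])$ be the affine Grassmannian, and
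$[t^{\nu}] \in \Gr$ the point defined by a coweight $\nu$. For a dominant coweight
$\lambda$ and $w \in W$, consider the locally closed orbits
\begin{equation*}
\Gr^{\lambda}:=G(\BC[[t]])\,[t^{\lambda}], \qquad
S^{w}_{\nu}:=\dot{w}\,U(\BC((t)))\,\dot{w}^{-1}\,[t^{\nu}].
\end{equation*}
The closure $\ol{\Gr^{\lambda}}$ is a projective variety with an algebraic action
of $G$. Clearly $\dot{s}_{j}[t^{\nu}]=[t^{s_{j} \cdot \nu}]$ and
$\dot{s}_{j}S^{w}_{\nu}=S^{s_{j}w}_{s_{j} \cdot \nu}$. For fixed $w$ the orbits
$S^{w}_{\nu}$ partition $\Gr$, and $\ol{S^{w}_{\nu}}$ is the union of the
$S^{w}_{\gamma}$ with $w^{-1} \cdot \gamma \ge w^{-1} \cdot \nu$; see
\cite[\S3]{MV}. Hence
\begin{equation} \label{eq:closure}
[t^{\gamma}] \in \ol{S^{w}_{\nu}} \quad \Longrightarrow \quad
\pair{\gamma}{\xi} \ge \pair{\nu}{\xi} \ \text{ for all } \xi \in wD.
\end{equation}

The irreducible components $Z$ of $\ol{\Gr^{\lambda} \cap S^{e}_{\nu}}$ are the MV
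cycles of highest weight $\lambda$ and weight $\nu$. Following Anderson \cite{A},
the MV polytope of $Z$ is
\begin{equation*}
P(Z):=\Conv\bigl\{\gamma \in X_{*}(T) \mid [t^{\gamma}] \in Z\bigr\}.
\end{equation*}
We write $\mv(\lambda)$ for the set of these polytopes, as $\nu$ and $Z$ vary. It
is the same set as the one defined combinatorially in \cite{KNS1}, by
\cite[Proposition~7]{A} and \cite{Kam1}.

\begin{thm}[\cite{Kam1}] \label{thm:cycle}
Each $P \in \mv(\lambda)$ is the polytope of a unique MV cycle $Z$ of highest
weight $\lambda$. There are coweights $\mu_{w}=\mu_{w}(P)$, $w \in W$, such that
$\mu_{e}$ is the weight of $Z$,
\begin{equation*}
Z=\ol{\bigcap_{w \in W}S^{w}_{\mu_{w}}}, \qquad \text{and} \qquad
P=\Conv\bigl\{\mu_{w} \mid w \in W\bigr\}.
\end{equation*}
\end{thm}

Since $Z \subset \ol{S^{w}_{\mu_{w}}}$ and $\mu_{w} \in P$, we obtain from
\eqref{eq:closure} that
\begin{equation} \label{eq:vertex}
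M_{P}(\xi)=\pair{\mu_{w}(P)}{\xi} \qquad \text{for } \xi \in wD.
\end{equation}

\subsection{Crystal structure and Demazure crystals.}
\label{subsec:crystal}

We use the Lusztig-Berenstein-Zelevinsky crystal structure on $\mv(\lambda)$, with
raising and lowering operators $e_{j}$ and $f_{j}$. Only the following properties
will be needed.

\begin{thm}[{\cite[Theorems~3.5 and~6.4]{Kam2}}] \label{thm:crystal}
The crystal $\mv(\lambda)$ is isomorphic to $\CB(\lambda)$. For
$P \in \mv(\lambda)$ and $j \in I$:

{\rm (a)} $\wt P=\mu_{e}(P)$;

{\rm (b)} if $f_{j}P \ne \bzero$ and $s_{j}w<w$, then
$\mu_{w}(f_{j}P)=\mu_{w}(P)$;

{\rm (c)} $e_{j}P=\bzero$ if and only if $\mu_{s_{j}}(P)=\mu_{e}(P)$.
\end{thm}

Put $\vp_{j}(P):=\max\{a \ge 0 \mid f_{j}^{a}P \ne \bzero\}$ and
$f_{j}^{\max}P:=f_{j}^{\vp_{j}(P)}P$. By (b), \eqref{eq:half}, and
\eqref{eq:vertex},
\begin{equation} \label{eq:string}
M_{f_{j}^{a}P}(\xi)=M_{P}(\xi) \qquad
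\text{if } \pair{h_{j}}{\xi} \le 0 \text{ and } 0 \le a \le \vp_{j}(P).
\end{equation}
By (b), the vertex $\mu_{s_{j}}$ is constant along a $j$-string; by (a) and (c),
it is the weight of the top element. The weights of the two ends of a $j$-string
are exchanged by $s_{j}$, so
\begin{equation} \label{eq:end}
s_{j} \cdot \mu_{s_{j}}(P)=\mu_{e}(P) \qquad \text{if } f_{j}P=\bzero.
\end{equation}

For $x \in W$, let $P_{x \cdot \lambda}$ be the unique element of $\mv(\lambda)$ of
weight $x \cdot \lambda$. We have $P_{\lambda}=\{\lambda\}$, because
$\Gr^{\lambda} \cap S^{e}_{\lambda}$ is the point $[t^{\lambda}]$
(\cite[\S3]{MV}). Also, $f_{j}^{\max}P_{y \cdot \lambda}=P_{s_{j}y \cdot \lambda}$
whenever $s_{j}y>y$ (\cite[Lemme~8.3.1]{Kas3}). By
\cite[Proposition~3.2.3]{Kas1}, for any reduced expression
$x=s_{j_{1}} \cdots s_{j_{l}}$ the Demazure crystal is
\begin{equation} \label{eq:dem}
\mv_{x}(\lambda)=\bigl\{f_{j_{1}}^{c_{1}} \cdots f_{j_{l}}^{c_{l}}P_{\lambda} \mid
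c_{1},\dots,c_{l} \in \BZ_{\ge 0}\bigr\} \setminus \{\bzero\}.
\end{equation}

Of the tensor product rule we use just this much: weights add, and $f_{j}$ acts
on a tensor product of elements by acting on one factor. In particular, the
convention for ordering the factors plays no role.

\subsection{The reflection lemma.}
\label{subsec:refl}

All the geometry needed for Theorems~\ref{ithm1} and~\ref{ithm2} is in the next
proof.

\begin{lem} \label{lem:refl}
Let $P \in \mv(\lambda)$ and $j \in I$.

{\rm (1)} If $\pair{h_{j}}{\xi} \le 0$, then
$M_{P}(s_{j} \cdot \xi) \ge M_{P}(\xi)$.

{\rm (2)} If $f_{j}P=\bzero$, then $s_{j}P=P$.
\end{lem}

\begin{proof}
Let $Z$ be the MV cycle of $P$, and write $\mu_{w}=\mu_{w}(P)$. The connected
group $B$ preserves $\Gr^{\lambda} \cap S^{e}_{\mu_{e}}$, hence every irreducible
component of its closure; thus $BZ=Z$. If $s_{j}w<w$, then by \eqref{eq:root} the
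group $U_{\alpha_{j}}$ preserves $\ol{S^{w}_{\mu_{w}}}$, which contains $Z$. So the
closed condition $gZ \subset \ol{S^{w}_{\mu_{w}}}$ holds for all $g$ in the dense
subset $U_{\alpha_{j}}B$ of $H_{j}$. Therefore
\begin{equation} \label{eq:sweep}
H_{j}Z \subset \ol{S^{w}_{\mu_{w}}} \qquad \text{whenever } s_{j}w<w.
\end{equation}

(1) By \eqref{eq:half}, we can choose $w$ with $s_{j}w<w$ and $\xi \in wD$. If
$[t^{\gamma}] \in Z$, then $[t^{s_{j} \cdot \gamma}] \in H_{j}Z$. Now
\eqref{eq:sweep}, \eqref{eq:closure}, and \eqref{eq:vertex} give
\begin{equation*}
\pair{\gamma}{s_{j} \cdot \xi}=\pair{s_{j} \cdot \gamma}{\xi}
\ge \pair{\mu_{w}}{\xi}=M_{P}(\xi).
\end{equation*}
Take the minimum over $\gamma$.

(2) The variety $Y:=\ol{H_{j}Z}$ is irreducible and $\dot{s}_{j}$-stable, and
$Z \subset Y \subset \ol{\Gr^{\lambda}}$. By \eqref{eq:sweep} for $w=s_{j}$ and
\eqref{eq:end},
\begin{equation*}
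Y=\dot{s}_{j}Y \subset \dot{s}_{j}\,\ol{S^{s_{j}}_{\mu_{s_{j}}}}
=\ol{S^{e}_{\mu_{e}}}.
\end{equation*}
Both $\Gr^{\lambda}$ and $S^{e}_{\mu_{e}}$ are open in their closures, so
$Y \cap \Gr^{\lambda} \cap S^{e}_{\mu_{e}}$ is open in $Y$. It is nonempty since
$Y \supset Z$. Hence $Y$ is contained in
$\ol{\Gr^{\lambda} \cap S^{e}_{\mu_{e}}}$, of which $Z$ is an irreducible
component. This forces $Y=Z$. So $\dot{s}_{j}Z=Z$, and $s_{j}P=P$.
\end{proof}

Applying part (2) to $f_{j}^{\max}P$ and using \eqref{eq:string}, we get
\begin{equation} \label{eq:rec}
M_{P}(\xi)=M_{f_{j}^{\max}P}(s_{j} \cdot \xi) \qquad
\text{if } \pair{h_{j}}{\xi} \le 0.
\end{equation}

\begin{cor} \label{cor:hull}
For $P \in \mv(\lambda)$ and $j \in I$, we have
$f_{j}^{\max}P=\Conv(P \cup s_{j}P)$.
\end{cor}

\begin{proof}
Both sides are $s_{j}$-invariant, the left one by Lemma~\ref{lem:refl}\,(2). It is
therefore enough to compare their support functions where
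$\pair{h_{j}}{\xi} \le 0$. There the left side gives $M_{P}(\xi)$ by
\eqref{eq:string}. The right side gives
$\min\{M_{P}(\xi),\,M_{P}(s_{j} \cdot \xi)\}$, which is $M_{P}(\xi)$ by
Lemma~\ref{lem:refl}\,(1).
\end{proof}

\begin{ex}
In type $A_{2}$, take $\lambda=h_{1}+h_{2}$. Then $P=f_{2}f_{1}P_{\lambda}$ is the
triangle with vertices $0$, $h_{2}$, $\lambda$. We have $f_{1}P=\bzero$, and indeed
$s_{1}$ fixes $0$ and exchanges the other two vertices. The convex hull of $P$ and
$s_{2}P$ is the trapezoid with vertices $\lambda$, $h_{2}$, $-h_{2}$, $h_{1}$, which
is $f_{2}P=P_{s_{2}s_{1} \cdot \lambda}$.
\end{ex}

\begin{rem}
Iterating \eqref{eq:rec} along a reduced expression
$w=s_{j_{1}} \cdots s_{j_{l}}$ recovers Ehrig's formula
$\mu_{w}(P)=w \cdot \wt(f_{j_{l}}^{\max} \cdots f_{j_{1}}^{\max}P)$. We shall not
use it.
\end{rem}

\subsection{Extremal MV polytopes and the Question.}
\label{subsec:ext}

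Put $W_{\le x}:=\{z \in W \mid z \le x\}$. The equality in the next proposition is
\cite[Theorem~4.1.5]{NS}, and the inclusion is \cite[Corollary~3.3.2]{KNS1}. A
similar induction on simple reflections is used in \cite[\S4]{BJK} for weight
polytopes of Demazure modules.

\begin{prop} \label{prop:ext}
For $x \in W$ and $P \in \mv_{x}(\lambda)$, we have
$P \subset P_{x \cdot \lambda}=\Conv(W_{\le x} \cdot \lambda)$.
\end{prop}

\begin{proof}
We use induction on $\ell(x)$, the case $x=e$ being clear. Write $x=s_{j}y>y$. The
subword property gives $W_{\le x}=W_{\le y} \cup s_{j}W_{\le y}$. Hence, by
Corollary~\ref{cor:hull} and the induction hypothesis,
\begin{equation*}
P_{x \cdot \lambda}=f_{j}^{\max}P_{y \cdot \lambda}
=\Conv(P_{y \cdot \lambda} \cup s_{j}P_{y \cdot \lambda})
=\Conv(W_{\le x} \cdot \lambda).
\end{equation*}
By \eqref{eq:dem}, $P=f_{j}^{c}P'$ for some $P' \in \mv_{y}(\lambda)$, and
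$P' \subset P_{y \cdot \lambda}$ by induction. Corollary~\ref{cor:hull} now yields
\begin{equation*}
P \subset f_{j}^{\max}P=f_{j}^{\max}P'=\Conv(P' \cup s_{j}P')
\subset P_{x \cdot \lambda}. \qedhere
\end{equation*}
\end{proof}

\section{Dilations and the estimate for Demazure crystals.}
\label{sec:multi}

Throughout this section, $\lambda$ is a fixed dominant coweight.

\subsection{Dilations of MV polytopes.}
\label{subsec:dilate}

We state Kashiwara's similarity theorem, transported from $\CB(\lambda)$ to
$\mv(\lambda)$. As in the Introduction, $G_{N}$ is the isomorphism from
$\mv(N\lambda)$ onto the connected component of $P_{\lambda}^{\otimes N}$ in
$\mv(\lambda)^{\otimes N}$.

\begin{thm}[{\cite[Theorem~3.1]{Kas2}, \cite[Proposition~8.3.2]{Kas3}}]
\label{thm:sim}
{\rm (1)} For each $N \ge 1$ there is a map
$S_{N}:\mv(\lambda) \rightarrow \mv(N\lambda)$ such that, with
$S_{N}(\bzero)=\bzero$,
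\begin{equation*}
\wt S_{N}(P)=N \wt P, \qquad \vp_{j}(S_{N}(P))=N\vp_{j}(P), \qquad
S_{N}(f_{j}P)=f_{j}^{N}S_{N}(P).
\end{equation*}

{\rm (2)} For each $P \in \mv(\lambda)$ there is an $N \ge 1$ such that all the
tensor factors of $G_{N}(S_{N}(P))$ are extremal.
\end{thm}

The following fact appears in \cite[\S3.1]{KNS1}; here it comes from
\eqref{eq:rec}.

\begin{prop} \label{prop:dilate}
For $P \in \mv(\lambda)$ and $N \ge 1$, we have $S_{N}(P)=N \cdot P$. In
particular, $N \cdot P \in \mv(N\lambda)$.
\end{prop}

\begin{proof}
We show that $M_{S_{N}(P)}=NM_{P}$ on $wD$ for all $P$, by induction on $\ell(w)$.
For $w=e$ this follows from \eqref{eq:vertex} and $\wt S_{N}(P)=N \wt P$. Suppose
that $s_{j}w<w$ and $\xi \in wD$, and put $Q:=f_{j}^{\max}P$.
Theorem~\ref{thm:sim}\,(1) gives $f_{j}^{\max}S_{N}(P)=S_{N}(Q)$. By \eqref{eq:rec}
and the induction hypothesis for $s_{j}w$,
\begin{equation*}
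M_{S_{N}(P)}(\xi)=M_{S_{N}(Q)}(s_{j} \cdot \xi)
=NM_{Q}(s_{j} \cdot \xi)=NM_{P}(\xi). \qedhere
\end{equation*}
\end{proof}

\subsection{Factorization into extremal polytopes.}
\label{subsec:factor}

The next proof follows that of \cite[Proposition~3.2.1]{KNS1}, except that
Proposition~\ref{prop:ext} supplies the last step.

\begin{prop} \label{prop:factor}
Let $x \in W^{\lambda}_{\min}$ and $P \in \mv_{x}(\lambda)$. There exist $N \ge 1$
and $x_{1},\dots,x_{N} \in W^{\lambda}_{\min}$ with
\begin{equation} \label{eq:factor}
G_{N}(N \cdot P)=P_{x_{1} \cdot \lambda} \otimes \cdots \otimes
P_{x_{N} \cdot \lambda}.
\end{equation}
Whenever \eqref{eq:factor} holds, $x_{k} \le x$ for all $k$.
\end{prop}

\begin{proof}
Existence follows from Theorem~\ref{thm:sim}\,(2) and
Proposition~\ref{prop:dilate}. Assume \eqref{eq:factor}, and write
$P=f_{j_{1}}^{c_{1}} \cdots f_{j_{l}}^{c_{l}}P_{\lambda}$ as in \eqref{eq:dem}. Then
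\begin{equation*}
G_{N}(N \cdot P)=f_{j_{1}}^{Nc_{1}} \cdots f_{j_{l}}^{Nc_{l}}
\bigl(P_{\lambda}^{\otimes N}\bigr).
\end{equation*}
By the tensor product rule and \eqref{eq:dem}, each factor
$P_{x_{k} \cdot \lambda}$ lies in $\mv_{x}(\lambda)$. So
$x_{k} \cdot \lambda \in \Conv(W_{\le x} \cdot \lambda)$ by
Proposition~\ref{prop:ext}. The orbit $W \cdot \lambda$ lies on a sphere for a
$W$-invariant inner product, so none of its points is a convex combination of the
others. Hence $x_{k} \cdot \lambda=z \cdot \lambda$ for some $z \le x$. Since $x_{k}$
is the minimal element of its coset, $x_{k} \le z \le x$.
\end{proof}

\subsection{Main result.}
\label{subsec:main}

It remains to prove the inclusion in Theorem~\ref{ithm1}.

\begin{thm} \label{thm:main}
Let $x \in W^{\lambda}_{\min}$ and $P \in \mv_{x}(\lambda)$. For all $N \ge 1$ and
$x_{1},\dots,x_{N} \in W^{\lambda}_{\min}$ satisfying \eqref{eq:factor}, we have
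\begin{equation*}
N \cdot P \subset P_{x_{1} \cdot \lambda}+\cdots+P_{x_{N} \cdot \lambda}.
\end{equation*}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:tensor} below to $\iota=G_{N}$ and the element $N \cdot P$
of $\mv(N\lambda)$.
\end{proof}

\section{The estimate for tensor products.}
\label{sec:tensor}

\subsection{Statement of the estimate.}
\label{subsec:tensor}

Let $\lambda,\lambda_{1},\dots,\lambda_{r}$ be dominant coweights, and let
\begin{equation*}
\iota:\mv(\lambda) \hookrightarrow
\mv(\lambda_{1}) \otimes \cdots \otimes \mv(\lambda_{r})
\end{equation*}
be an isomorphism of crystals onto a connected component. For $r=2$, the following
is \cite[Theorem~3.1.1]{KNS2}, which includes \cite[Theorem~2]{KNS1}.

\begin{thm} \label{thm:tensor}
If $P \in \mv(\lambda)$ and $\iota(P)=P_{1} \otimes \cdots \otimes P_{r}$, then
$P \subset P_{1}+\cdots+P_{r}$.
\end{thm}

\subsection{Proof of the estimate.}
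\label{subsec:proof}

We must show that $M_{P}(\xi) \ge \sum_{k}M_{P_{k}}(\xi)$ for all $\xi$. We prove
this for $\xi \in wD$ and all $P \in \mv(\lambda)$, by induction on $\ell(w)$. For
$w=e$, equality holds by \eqref{eq:vertex}, because $\wt P=\sum_{k}\wt P_{k}$.

For $w \ne e$, choose $j$ with $s_{j}w<w$. Then $\pair{h_{j}}{\xi} \le 0$ and
$s_{j} \cdot \xi \in s_{j}wD$. Put $Q:=f_{j}^{\max}P$. By the tensor product rule,
$\iota(Q)=Q_{1} \otimes \cdots \otimes Q_{r}$, where $Q_{k}=f_{j}^{a_{k}}P_{k}$ for
some $a_{k} \ge 0$. Therefore
\begin{align*}
M_{P}(\xi)
&=M_{Q}(s_{j} \cdot \xi)
  && \text{by \eqref{eq:rec}} \\
&\ge \textstyle\sum_{k}M_{Q_{k}}(s_{j} \cdot \xi)
  && \text{by the induction hypothesis} \\
&\ge \textstyle\sum_{k}M_{Q_{k}}(\xi)
  && \text{by Lemma~\ref{lem:refl}\,(1)} \\
&=\textstyle\sum_{k}M_{P_{k}}(\xi)
  && \text{by \eqref{eq:string}.}
\end{align*}
This proves Theorem~\ref{thm:tensor}, and with it Theorem~\ref{ithm1}. \qed

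{\small
\begin{thebibliography}{KNS2}

\bibitem[A]{A}
J.~E. Anderson, A polytope calculus for semisimple groups,
{\it Duke Math. J.} {\bf 116} (2003), 567--588.

\bibitem[BaGa]{BaGa}
P. Baumann and S. Gaussent, On Mirkovi\'c-Vilonen cycles and crystal
combinatorics, {\it Represent. Theory} {\bf 12} (2008), 83--130.

\bibitem[BeZe]{BeZe}
A. Berenstein and A. Zelevinsky, Tensor product multiplicities, canonical bases
and totally positive varieties, {\it Invent. Math.} {\bf 143} (2001), 77--128.

\bibitem[BJK]{BJK}
M. Besson, S. Jeralds, and J. Kiers, Weight polytopes and saturation of Demazure
characters, arXiv:2202.05405.

\bibitem[BrGa]{BrGa}
A. Braverman and D. Gaitsgory, Crystals via the affine Grassmannian,
{\it Duke Math. J.} {\bf 107} (2001), 561--575.

\bibitem[E]{E}
M. Ehrig, MV-polytopes via affine buildings,
{\it Duke Math. J.} {\bf 155} (2010), 433--482.

\bibitem[Kam1]{Kam1}
J. Kamnitzer, Mirkovi\'c-Vilonen cycles and polytopes,
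{\it Ann. of Math.} (2) {\bf 171} (2010), 245--294.

\bibitem[Kam2]{Kam2}
J. Kamnitzer, The crystal structure on the set of Mirkovi\'c-Vilonen polytopes,
{\it Adv. Math.} {\bf 215} (2007), 66--93.

\bibitem[Kas1]{Kas1}
M. Kashiwara, The crystal base and Littelmann's refined Demazure character
formula, {\it Duke Math. J.} {\bf 71} (1993), 839--858.

\bibitem[Kas2]{Kas2}
M. Kashiwara, Similarity of crystal bases, in: {\it Lie Algebras and Their
Representations}, Contemp. Math. {\bf 194}, Amer. Math. Soc., 1996, 177--186.

\bibitem[Kas3]{Kas3}
M. Kashiwara, {\it Bases cristallines des groupes quantiques},
Cours Sp\'ecialis\'es {\bf 9}, Soc. Math. France, 2002.

\bibitem[KNS1]{KNS1}
S. Kato, S. Naito, and D. Sagaki, Polytopal estimate of Mirkovi\'c-Vilonen
polytopes lying in a Demazure crystal, arXiv:0912.0586.

\bibitem[KNS2]{KNS2}
S. Kato, S. Naito, and D. Sagaki, Tensor products and Minkowski sums of
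Mirkovi\'c-Vilonen polytopes, arXiv:1010.0777.

\bibitem[MV]{MV}
I. Mirkovi\'c and K. Vilonen, Geometric Langlands duality and representations of
algebraic groups over commutative rings,
{\it Ann. of Math.} (2) {\bf 166} (2007), 95--143.

\bibitem[NS]{NS}
S. Naito and D. Sagaki, Mirkovi\'c-Vilonen polytopes lying in a Demazure crystal
and an opposite Demazure crystal, {\it Adv. Math.} {\bf 221} (2009), 1804--1842.

\end{thebibliography}
}

\end{document}
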